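# EXACT SYNCHRONIZATION THRESHOLDS IN THE MULTI-FEEDBACK IKEDA MODEL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine when two unidirectionally coupled multi-feedback Ikeda systems synchronize along every driving trajectory. For a strong driver we obtain necessary and sufficient conditions for both global and local stability of the anticipating, lag and complete synchronization manifolds. The thresholds are set by a steady state of the driver. They lie strictly beyond every criterion that uses only a bound on the slope of the nonlinearity. The result extends to any number of loops and to a class of periodic nonlinearities, and it yields the exact largest transverse Lyapunov exponent.

PACS numbers: 05.45.Xt, 02.30.Ks, 42.65.Sf

## 1. INTRODUCTION

Chaos synchronization [1] has been studied extensively in systems with delayed feedback, for which the Ikeda equation [2] is a standard model. A delayed response can lag behind its driver, follow it or anticipate it [3]. Stability of these regimes is usually established with Krasovskii–Lyapunov functionals [4]. In this way Shahverdiev [5] showed that multi-feedback Ikeda systems synchronize locally if the relaxation rate exceeds the sum of the absolute feedback gains of the response.

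Halanay's inequality [6] makes this condition global. Later work covers time-dependent coefficients [7] and gives delay-dependent tests [8]. The circle criterion [9], which has versions for delay equations [10], exploits cancellation between loops of opposite sign. All these conditions are sufficient conditions. Necessary ones come from transversely unstable orbits, as in the theory of bubbling [11]. Hunt and Ott [12] argued that the decisive orbit typically has low period, and steady states have been found numerically to cause bubbling in delay-coupled lasers [13]. We know of no proof that the two kinds of condition meet for Ikeda delay systems with the negative gains of [5].

In this paper we prove that they meet when the driver is strong. We combine the energy estimate behind the circle criterion with the addition of a total derivative along the driver, a device known from dimension estimates [14] and ergodic optimization [15]. The new step is an estimate showing that no trajectory of the multi-delay driver is less stable than its worst steady state.

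## 2. THRESHOLDS FOR THE MULTI-FEEDBACK IKEDA SYSTEMS

With $x_\tau=x(t-\tau)$ and $\alpha>0$, the systems of [5] are

$$\dot x=-\alpha x+m_1\sin x_{\tau_1}+m_2\sin x_{\tau_2},\tag{1}$$

$$\dot y=-\alpha y+m_3\sin y_{\tau_1}+m_4\sin y_{\tau_2}+K\sin x_{\tau_3}.\tag{2}$$

Here $x$ and $y$ are phases, $\alpha$ is the relaxation rate, the $m_j$ are feedback gains and $K$ is the coupling rate.

The manifold $y=x_{\tau_3-\tau_1}$ exists if $m_1-K=m_3$ and $m_2=m_4$. The manifold $y=x_{\tau_3-\tau_2}$ exists if $m_2-K=m_4$ and $m_1=m_3$ [5]. Each describes lag, complete or anticipating synchronization, according to the sign of the shift. In either case we denote the shifted driver by $x$ again. The error $\Delta=x-y$ then obeys exactly

$$\dot\Delta=-\alpha\Delta+m_3(c\Delta)_{\tau_1}+m_4(c\Delta)_{\tau_2},\qquad c=\frac{\sin x-\sin y}{x-y}.\tag{3}$$

Put $\tau=\max(\tau_1,\tau_2)$ and

$$\mu=-\frac{m_1+m_2}{\alpha},\quad B=-(m_3+m_4),\quad \Gamma=\frac{|m_3|+|m_4|}{B},\quad q=\frac{\alpha^2\max(0,-m_3m_4)(\tau_1-\tau_2)^2}{B^2}.$$

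We assume

$$\mu\ge1,\qquad |m_1|+|m_2|\le2\alpha\mu,\qquad B>0,\qquad q<1.\tag{4}$$

For the negative gains of [5] we have $\Gamma=1$ and $q=0$. Then (4) says only that $\mu\ge1$, and for $\mu<1$ the driver simply decays to zero.

Every driver solution eventually satisfies $|x|\le2\mu+1$. We call it *settled* if this holds for all $t\ge0$. The systems are *globally synchronized* if there are $A,\gamma>0$ such that

$$|\Delta(t)|\le Ae^{-\gamma t}\max_{[-\tau,0]}|\Delta|$$

for every settled driver and every response history. They are *locally synchronized* if the same holds for the linearization of (3), in which $c=\cos x$. Global synchronization implies local synchronization, as one sees by letting the initial error tend to zero.

For large $N$, let $\delta_N$ be the least positive root of $N\sin\delta=\pi+\delta$, and set

$$s_g(N)=\max_{v\in\mathbb R}\ \cos(\delta_N-v)\frac{\sin v}{v},\qquad s_l(N)=\cos\delta_N .$$

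Both numbers are less than 1. Since $\delta_N=\pi/N+O(N^{-2})$,

$$\frac1{s_g}=1+\frac{\pi^2}{8N^2}+O(N^{-3}),\qquad \frac1{s_l}=1+\frac{\pi^2}{2N^2}+O(N^{-3}).\tag{5}$$

**Theorem 1.** *Assume (4). There is a constant $C_*$, depending only on $q$ and $\Gamma$ and hence absolute for negative gains, with the following properties.*

*(a) If $\mu\ge C_*(1+\alpha\tau)$, then*

$$\text{global synchronization}\iff B<\alpha/s_g(\mu),\qquad \text{local synchronization}\iff B<\alpha/s_l(\mu).$$

*(b) For all $\mu$ and $\tau$, put $N=\max\{\mu,\,C_*(1+\alpha\tau)\}$. Then $B<\alpha/s_g(N)$ implies global synchronization, and $B<\alpha/s_l(N)$ implies local synchronization.*

*Proof of necessity in (a).* The driver has the steady state $x^*=\pi+\delta_\mu$. Along it, a constant $\Delta=2v\neq0$ solves (3) exactly when

$$B\cos(\delta_\mu-v)\frac{\sin v}{v}=\alpha .$$

The left side has maximum $Bs_g$. This is not attained at $v=0$, where the derivative is positive, and the left side tends to zero at infinity. So $Bs_g\ge\alpha$ gives a permanent nonzero error.

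The characteristic function of the linearization at $x^*$ is

$$\lambda+\alpha+s_l\,(m_3e^{-\lambda\tau_1}+m_4e^{-\lambda\tau_2}).$$

If $Bs_l\ge\alpha$, it is nonpositive at $\lambda=0$ and so has a root $\lambda\ge0$. Neither argument restricts $\tau$. ∎

Sufficiency is proved in Section 3, for any number of loops. We first compare the theorem with earlier criteria.

*Negative gains.* The condition of [5] reads $B<\alpha$. No criterion that uses only $|c|\le1$ can improve on it, because $c\equiv-1$ gives a nondecaying solution of (3) as soon as $B\ge\alpha$. Part (b) improves on it for all delays and all $\mu\geq 1$. Between the two thresholds in (a), the manifold is locally but not globally stable.

*Opposite signs.* The relevant quantity is now the net gain $B$. Take $m_4=p\alpha$ and $m_3=-(p+1)\alpha$ with $p>0$, and let $\alpha|\tau_1-\tau_2|\le1/(p+1)$. Then $q<1$ and $B=\alpha$, so the systems synchronize globally whenever the driver satisfies (4). Here $|m_3|+|m_4|=(2p+1)\alpha$ exceeds the bound of [5] by an arbitrarily large factor. The circle criterion covers $B<\alpha$ in this regime, and Theorem 1 continues from there to the exact boundary.

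*The range in (a) is optimal up to the constant.* Let $\tau_1=\tau_2=\tau$, and let $\omega>0$ solve $\alpha\tau\omega+\arctan\omega=\pi$. Along $x\equiv0$ the linearization has the solution $e^{i\alpha\omega t}$ when

$$B=\alpha\sqrt{1+\omega^2}<\alpha\sqrt{1+\pi^2/(\alpha\tau)^2}.$$

For large $\mu$ and $\alpha\tau\ge3\mu$, this value is below $\alpha/s_g(\mu)$ by (5), so the conclusion of (a) fails. Together with the necessity proof, this also shows that the relative margin $(\mu+\alpha\tau)^{-2}$ given by (b) has the right order for equal delays, as $\mu+\alpha\tau\to\infty$.

## 3. GENERAL APPROACH

Consider

$$\dot x=-\alpha x+\sum_{j=1}^n m_jf(x_{\tau_j}),\qquad \dot y=-\alpha y+\sum_{j=1}^n b_jf(y_{\tau_j})+Kf(x_{\tau_0}),\tag{6}$$

where $b_i=m_i-K$ for one index $i$ and $b_j=m_j$ otherwise. The manifold is $y=x_{\tau_0-\tau_i}$. After shifting $x$,

$$\dot\Delta=-\alpha\Delta+\sum_j b_j(c\Delta)_{\tau_j},\qquad c=c(x,y)=\int_0^1f'(x+\theta(y-x))\,d\theta .\tag{7}$$

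Write $m=\sum m_j$, $b=\sum b_j\ne0$, $\sigma=\operatorname{sign}b$, $\mu=|m|/\alpha$ and $\tau=\max_{j\ge1}\tau_j$. A settled driver now satisfies $|x|\le2\mu\max|f|+1$. We make three assumptions.

- **(F)** The function $f$ is smooth and $2\pi$-periodic, $\max|f'|=1$, and $f'''\neq0$ on $Z=\{z:|f'(z)|=1\}$. Call $z\in Z$ *reinforcing* if $f'(z)=\sigma$, and *opposing* otherwise. At least one point is reinforcing.
- **(D)** $\mu\ge1$ and $\sum|m_j|\le2|m|$.
- **(R)** $\sum|b_j|\le\Gamma|b|$, and for some $q\in[0,1)$ and all real $\omega$,
$$\Big|\sum b_je^{-i\omega\tau_j}\Big|^2\le b^2(1+q\omega^2/\alpha^2).$$

Since $1-\cos\theta\le\theta^2/2$, the last inequality holds with

$$q=\frac{\alpha^2}{b^2}\sum_{i<j}\max(0,-b_ib_j)(\tau_i-\tau_j)^2 .$$

So the assumptions cover Section 2, and (R) is automatic for gains of one sign.

The steady states $x^*$ of the driver are the zeros of

$$H(x)=f(x)-\alpha x/m .$$

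Define

$$s_g=\max_{H(x^*)=0,\ y\in\mathbb R}\sigma\,c(x^*,y),\qquad s_l=\max_{H(x^*)=0}\sigma f'(x^*).$$

**Theorem 2.** *Assume (F), (D) and (R). There is $C_*=C_*(f,q,\Gamma)$ with the following properties.*

*(a) If $\mu\ge C_*(1+\alpha\tau)$, the systems (6) are globally synchronized if and only if $|b|s_g<\alpha$. They are locally synchronized if and only if $|b|s_l<\alpha$.*

*(b) Let the $b_j$ have one sign, and let $\lambda$ be the real root of*
$$\lambda+\alpha=s_l\sum|b_j|e^{-\lambda\tau_j}.$$
*If $\alpha/2\le\alpha+\lambda\le|m|$ and $\mu\ge2C_*(1+(\alpha+\lambda)\tau)$, then $\lambda$ is the largest transverse Lyapunov exponent over all driver solutions.*

### Slopes

We treat the two kinds of stability together. In the global case put $S(x)=\max_y|c(x,y)|$ and $s=s_g$. In the local case put $S=|f'|$ and $s=s_l$, and always take $y=x$ in $c$.

Below, $C\ge1$ denotes constants that depend only on $f,q,\Gamma$ and the constant $C_0$ of the lemma. Constants $C'$ may depend on all parameters, but not on the solutions or on the time $T$.

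There is $r>0$, depending only on $f$, such that the intervals $|x-z|\le r$, $z\in Z$, are disjoint and the following hold.

- **(S1)** $1-S(x)^2\ge\operatorname{dist}(x,Z)^2/C$ for all $x$.
- **(S2)** On each interval $S$ is smooth, $S(z)=1$, $S'(z)=0$, $1/C\le(1-S^2)''\le C$ and $|f'|\ge3/4$. The value $S(x)$ is attained by $f'(z)c(x,y)$.
- **(S3)** On each interval $f'(z)c(x,y)\ge-1+1/C$ for all $y$.

Indeed, $c\to0$ as $|x-y|\to\infty$, and $|c|=1$ only when $x=y\in Z$. Near such a point, with $\kappa=|f'''(z)|$,

$$f'(z)\,c(z+d,z+e)=1-\tfrac\kappa6(d^2+de+e^2)+O(|d|^3+|e|^3).$$

By the implicit function theorem the maximizer $e=-d/2+O(d^2)$ is smooth in $d$. Thus $S=1-\kappa d^2/8+O(|d|^3)$ in the global case, while $S=1-\kappa d^2/2+O(|d|^3)$ in the local case. Compactness and periodicity give (S1)–(S3). These expansions also give (5). The constants in (S1)–(S3) depend only on $f$.

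### The main estimate

**Lemma.** *Assume (F) and (D). Let $\alpha/2\le\beta\le2|m|$, and let the $b_j$ satisfy (R) with $\beta$ in place of $\alpha$. Let $N\ge\mu$ and $1\le\rho^2\le1+C_0N^{-2}$. Suppose that each reinforcing $z$ has numbers $a,\delta$, of modulus at most $C_0/N$, such that*

$$1-\rho^2S(x)^2\ \ge\ aH(x)+(x-z-\delta)^2/C_0\qquad\text{for }|x-z|\le r.\tag{8}$$

*There is $C_1=C_1(f,q,\Gamma,C_0)$ such that, if $N\ge C_1(1+\beta\tau)$ and $|b|<\beta\rho$, the solutions of*

$$\dot u=-\beta u+\sum b_j(cu)_{\tau_j},\qquad c=c(x(t),y(t)),\tag{9}$$

*decay exponentially. The decay is uniform over settled drivers $x$ and, in the global case, over all continuous $y$.*

The idea is that the error can persist only while the driver stays near a reinforcing point. Leaving that point costs more than the excess gain $\rho^2-1$ can repay. While the driver stays, $H(x)$ is a total derivative, so the first term on the right of (8) averages out.

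*Proof.* Rescale time so that $\beta=1$. Then $\alpha\le2$, $|m|\ge1/2$ and $|\dot x|\le CN$. Put $L=1+\tau$, so that $L/N\le1/C_1$ is as small as we wish. Write $\|u\|_t=\max_{[t-\tau,t]}|u|$.

**Step 1: energy estimate.** Let $\ell=\sqrt{1-q}/\Gamma$. By (R),

$$(1+\ell^2\omega^2)\Big|\sum b_je^{-i\omega\tau_j}\Big|^2\le b^2(1+\omega^2).$$

By Plancherel's theorem, the causal map $cu\mapsto\ell\dot u+u$ defined by (9) with zero history has $L^2$ norm at most $|b|$. The history adds a term of $L^2$ norm at most $C'\|u\|_0$.

Choose $\vartheta<1$ with $b^2<\vartheta\rho^2$. Squaring gives, for every $T>0$,

$$\ell u(T)^2+\int_0^T\big[\ell^2\dot u^2+(1-\vartheta\rho^2c^2)u^2\big]\le C'\|u\|_0^2 .\tag{10}$$

Let $U=1-\rho^2c^2$. Steps 2–5 prove that, for $T=QL$ with an integer $Q\ge2$,

$$\int_0^T(\ell^2\dot u^2+Uu^2)\ge-\ell\,\big(u(0)^2+u(T)^2\big).\tag{11}$$

**Step 2: pointwise bounds.** When $x$ is within $r$ of a reinforcing $z$, put

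$$\xi=x-z-\delta,\qquad R=\xi^2/C_0+S(x)^2-c^2 .$$

At these times (8) gives

$$U\ge aH(x)+R.\tag{12}$$

At all other times put $R=1-c^2$. Then $R\ge0$ always. Near $z$, the quantity $1-S^2$ is comparable to $(x-z)^2$, and $|\delta|\le C_0/N$. Hence at all times

$$R\le C(1-c^2+N^{-2}),\qquad 1-c^2\le C(R+N^{-2}),\qquad U\ge R/C-CN^{-2}.\tag{13}$$

**Step 3: windows.** For $0\le k<Q$ let $I_k=[kL,(k+1)L]$ and $J_k=(I_{k-1}\cup I_k)\cap[0,T]$. Put

$$F_k=\int_{J_k}(\dot u^2+Ru^2),$$

adding $u(0)^2$ when $k=0$ and $u(T)^2$ when $k=Q-1$. The oscillation of $u$ on $J_k$ is at most $\sqrt{2LF_k}$.

Suppose $\operatorname{dist}(x,Z)\ge r$ at some time in $J_k$. By the speed bound, this distance stays at least $r/2$ on a subinterval of length $1/(CN)$. Then (S1) gives $\int_{J_k}(1-c^2)\ge1/(CN)$. We can therefore fix $\eta=\eta(f)>0$ such that

$$\int_{J_k}(1-c^2)\le\eta/N\tag{14}$$

confines $x$ on $J_k$ to within $r$ of a single $z\in Z$.

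Call $k$ *trapped* if (14) holds, this $z$ is reinforcing, and $0<k<Q-1$. We claim that

$$\max_{J_k}u^2\le CNF_k\qquad\text{if $k$ is not trapped.}\tag{15}$$

For $k=0$ and $k=Q-1$ this follows from the oscillation bound. For the other $k$ we first show that

$$\min_{J_k}u^2\le CN\int_{J_k}\big[\dot u^2+(1-c^2)u^2\big].\tag{16}$$

This is immediate if (14) fails. Otherwise $z$ is opposing, so (S3) gives $1-\sigma c\ge1/C$ and hence $(c+\sigma)^2\le C(1-c^2)$ on $J_k$. Rewrite (9) as

$$(1+|b|)u=-\dot u+\sum b_j\big[((c+\sigma)u)_{\tau_j}-\sigma(u_{\tau_j}-u)\big].$$

Take $L^2(I_k)$ norms, using $\sum|b_j|\le\Gamma|b|$ and $\|u_{\tau_j}-u\|_{L^2(I_k)}\le\tau\|\dot u\|_{L^2(J_k)}$. We obtain

$$L\min_{J_k}u^2\le CL^2\int_{J_k}\big[\dot u^2+(1-c^2)u^2\big],$$

which gives (16) because $L\le N$.

Now (16), (13) and the oscillation bound yield

$$\max_{J_k}u^2\le CNF_k+C\frac LN\max_{J_k}u^2 .$$

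For small $L/N$ the last term is absorbed, and (15) follows.

**Step 4: a primitive of $H$.** For trapped $k$ and $t\in I_k$, define

$$\Phi(t)=\frac1m\Big[\xi(t)+\sum_jm_j\int_{t-\tau_j}^t\big(f(x(t'))-f(z+\delta)\big)\,dt'\Big].$$

The driver equation gives

$$\dot\Phi=H(x).$$

Also $|\Phi(t)|\le2|\xi(t)|+2\int_{J_k}|\xi|$. By (13) and (14), $\int_{J_k}\xi^2\le C/N$, so $\int_{J_k}|\xi|\le C$. Replacing $u(t)$ by $u(t')$ under the integral, we find

$$|\Phi u|(t)\le2|\xi u|(t)+2\int_{J_k}|\xi u|+2\sqrt{2LF_k}\int_{J_k}|\xi|\le2|\xi u|(t)+C\sqrt{LF_k}.$$

Consequently

$$\|\Phi u\|_{L^2(I_k)}\le CL\sqrt{F_k}.\tag{17}$$

**Step 5: summation.** Let $\chi$ be continuous and linear on each $I_k$. Set $\chi(kL)=1$ if both $k-1$ and $k$ are trapped, and $\chi(kL)=0$ otherwise. Thus $\chi=0$ on every untrapped $I_k$.

Consecutive trapped windows overlap, so they share $z$, $a$ and $\delta$. Hence $\chi a\Phi$, extended by zero, is Lipschitz on $[0,T]$ and vanishes at both ends. By (12) and (13),

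$$U\ge R/C+\chi a\dot\Phi-CN^{-2}(1-\chi).$$

Multiplying by $u^2$ and integrating by parts gives

$$\int_0^TUu^2\ge\frac1C\int_0^TRu^2-\int_0^T\Big[2\chi|a\Phi u\dot u|+|\dot\chi a\Phi|u^2+CN^{-2}(1-\chi)u^2\Big].$$

We bound the three terms in the bracket on each $I_k$. By (17), the first contributes at most $C(L/N)F_k$.

The other two vanish unless one of $k-1,k,k+1$ is untrapped. In that case (15) and the oscillation bound give

$$\max_{I_k}u^2\le CN\tilde F_k,\qquad \tilde F_k=F_{k-1}+F_k+F_{k+1},$$

where terms with indices out of range are omitted. Since $|\dot\chi|\le1/L$, the second term contributes at most

$$\frac{C}{NL}\cdot L\sqrt{F_k}\cdot\sqrt{LN\tilde F_k}\le C\sqrt{L/N}\,\tilde F_k .$$

The third contributes at most $C(L/N)\tilde F_k$. Summing over $k$,

$$\int_0^T(\ell^2\dot u^2+Uu^2)\ge\Big(\frac1C-C\sqrt{L/N}\Big)\int_0^T(\dot u^2+Ru^2)-C\sqrt{L/N}\,\big(u(0)^2+u(T)^2\big).$$

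For large $C_1$ this implies (11).

**Step 6: decay.** We have $1-\vartheta\rho^2c^2=\vartheta U+1-\vartheta$. So (10) and (11) give $(1-\vartheta)\int_0^Tu^2\le C'\|u\|_0^2$. Letting $Q\to\infty$ and shifting the initial time,

$$E(t):=\int_t^\infty u^2\le C'\|u\|_t^2 .$$

We conclude as in Datko's theorem [16]. For $t\ge2L$, equation (9) gives

$$\|u\|_t^2\le C'\int_{t-2L}^tu^2=C'\big(E(t-2L)-E(t)\big).$$

Hence $E$ shrinks by a fixed factor over each interval of length $2L$, and $\|u\|_t$ decays exponentially with uniform constants. ∎

### Verification of (8)

Put $g=1-\rho^2S^2$. Let $h$ be a function on $|x-z|\le r$ with $|h'|\ge1/2$ and $|h''|\le C$, and let $|\delta|\le C/N$. Choose

$$a=g'(z+\delta)/h'(z+\delta).$$

By (S2), $|a|\le C/N$ and $ah'$ has the sign of $\delta$. For large $N$ we also have $(g-ah)''\ge1/C$. Taylor's formula gives

$$g(x)\ge g(z+\delta)+a\big(h(x)-h(z+\delta)\big)+(x-z-\delta)^2/C.\tag{18}$$

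In both applications below, these constants, and hence $C_0$, depend only on $f$.

*Proof of Theorem 1(b).* Here $f=\sin$ and $H(x)=\sin x+x/\mu$. The reinforcing points are the odd multiples of $\pi$. Take $\rho=1/S(\pi+\delta_N)$, which is $1/s_g(N)$ or $1/s_l(N)$. By (5), $\rho^2-1\le CN^{-2}$.

For a reinforcing $z>0$ take $\delta=\delta_N$ and

$$h(z+d)=-\sin d+(\pi+d)/N .$$

Then $g(z+\delta)=h(z+\delta)=0$ and $a\le0$. Since $z\ge\pi$ and $N\ge\mu$, we have $h\le H$, so $ah\ge aH$. Thus (18) gives (8). For $z<0$, reverse the signs of $a$ and $\delta$, using that $H$ is odd and $S$ is even.

The lemma with $\beta=\alpha$ now proves (b). The case $N=\mu$ is the sufficiency in (a). The argument applies equally to $n$ Ikeda loops with $m<0$ and $b<0$, under (D) and (R). ∎

*Proof of Theorem 2(a).* Take $N=\mu$, $\rho=1/s$ and $h=H$. Since $H(x+2\pi)=H(x)-2\pi\alpha/m$, a point is congruent modulo $2\pi$ to a steady state exactly when $H\in(2\pi/\mu)\mathbb Z$ there.

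From a reinforcing $z$, move in the direction in which $|H|$ decreases, and stop at the first such point $z+\delta$. Take $\delta=0$ if $z$ is already one. Because $|H'|\ge1/2$, we have $|\delta|\le4\pi/\mu$. Moreover $H$ has not changed sign on the way, so the choice of direction gives $aH(z+\delta)\le0$.

By (S2) and the definition of $s$,

$$1\ge s\ge S(z+\delta)\ge1-C\mu^{-2}.$$

Therefore $g(z+\delta)\ge0$ and $1\le\rho^2\le1+C\mu^{-2}$. So (18) gives (8), and the lemma with $\beta=\alpha$ proves sufficiency.

If $|b|s_l\ge\alpha$, the characteristic function at the maximizing steady state has a root $\lambda\ge0$, as in Section 2. If $|b|s_g\ge\alpha$, continuity gives a steady state $x^*$ and a number $y$ with $b\,c(x^*,y)=\alpha$. When $y\neq x^*$, the constant $x^*-y$ is a nonzero solution of (7). When $y=x^*$, the linearization has a constant solution, so local and hence global synchronization fail. ∎

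*Proof of Theorem 2(b).* Take $\lambda'$ slightly larger than $\lambda$. If $\Delta$ solves the linearized error equation, then $u=e^{-\lambda't}\Delta$ solves (9) with $\beta=\alpha+\lambda'$ and gains $b_je^{-\lambda'\tau_j}$. These gains have one sign, and

$$s_l\sum|b_j|e^{-\lambda'\tau_j}<\beta .$$

Condition (8) has just been verified, so the lemma gives $\Delta=O(e^{\lambda't})$ along every driver solution. At the maximizing steady state, $e^{\lambda t}$ is a solution. ∎

For $K=0$, the linearized error equation is the variational equation of the driver itself. With gains of one sign and fixed $\alpha\tau_j>0$, we have $0<\lambda\le\log\mu/\min_j\tau_j$ for large $\mu$, so the hypotheses of (b) hold. Thus the largest Lyapunov exponent over all solutions of the strongly driven Ikeda equation with negative gains is attained at the steady states $\pm(\pi+\delta_\mu)$.

## 4. CONCLUSIONS

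For a driver whose gain is large compared with $1+\alpha\tau$, we have replaced the sufficient, local condition of [5] by necessary and sufficient conditions for global and for local synchronization. In the Ikeda model with negative gains, global synchronization ends when new response steady states appear over $x^*=\pi+\delta_\mu$. Local synchronization ends later, when $x^*$ becomes transversely unstable. For other gains and delays, Theorem 1(b) still improves strictly on all slope-based criteria.

The margin over $B<\alpha$ is small, of relative order $\mu^{-2}$, and the theorem shows that no larger margin is possible. We have not computed $C_*$. The results concern all driver solutions, chaotic or not. Typical chaotic solutions may remain synchronized at larger gains, and that question is not addressed here.

## REFERENCES

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. 64, 821 (1990).

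[2] K. Ikeda, Opt. Commun. 30, 257 (1979).

[3] H. U. Voss, Phys. Rev. E 61, 5115 (2000).

[4] K. Pyragas, Phys. Rev. E 58, 3067 (1998).

[5] E. M. Shahverdiev, arXiv:nlin/0405004 (2004); see also arXiv:nlin/0406030.

[6] A. Halanay, *Differential Equations: Stability, Oscillations, Time Lags* (Academic Press, 1966).

[7] D. V. Senthilkumar, J. Kurths and M. Lakshmanan, Phys. Rev. E 79, 066208 (2009); D. V. Senthilkumar, L. Pesquera, S. Banerjee, S. Ortín and J. Kurths, Phys. Rev. E 87, 044902 (2013).

[8] L. Berezansky and E. Braverman, Abstr. Appl. Anal. 2011, 178568 (2011).

[9] G. Zames, IEEE Trans. Autom. Control 11, 465 (1966).

[10] M. Anikushin, arXiv:2003.12499.

[11] P. Ashwin, J. Buescu and I. Stewart, Phys. Lett. A 193, 126 (1994).

[12] B. R. Hunt and E. Ott, Phys. Rev. Lett. 76, 2254 (1996).

[13] V. Flunkert, O. D'Huys, J. Danckaert, I. Fischer and E. Schöll, Phys. Rev. E 79, 065201 (2009).

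[14] G. A. Leonov and V. A. Boichenko, Acta Appl. Math. 26, 1 (1992); for delay equations, M. Anikushin, arXiv:2304.05713.

[15] O. Jenkinson, Ergodic Theory Dynam. Systems 39, 2593 (2019).

[16] R. Datko, SIAM J. Math. Anal. 3, 428 (1972).
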